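\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof of the chamber asymptotics for the Dunkl kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 33C52; Secondary 33C67}

\begin{abstract}
This paper gives a short proof of the theorem of R\"osler and de Jeu on the
behavior of the Dunkl kernel $E_k(ix,y)$ when $x$ tends to infinity inside a
Weyl chamber. The values of the normalized kernel at two points are compared
by one integration by parts along the segment joining them, and Cauchy's
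criterion then yields the limit. No result on asymptotic integration is used.
As applications of the method, we obtain an error term and determine the
ratios of the limit constants.
\end{abstract}

\maketitle

\section{Introduction and results}

The Dunkl kernel is the joint eigenfunction of the rational Dunkl operators
of a finite reflection group \cite{D1,D2}. It takes the place of the
exponential function in the harmonic analysis built on these operators; see
\cite{dJ} and the survey \cite{R}. R\"osler and de Jeu \cite{RdJ} showed that
far out in a Weyl chamber it behaves like a plane wave, divided by the square
root of the natural weight. The purpose of the present paper is to prove their
theorem by a direct and elementary argument.

To describe the result, let $R\neq\emptyset$ be a reduced root system in
$\R^N$, not necessarily crystallographic or spanning, with $|\alpha|^2=2$ for
all $\alpha\in R$. The reflections $\sigma_\alpha x=x-\ip{\alpha}{x}\alpha$
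generate a finite group $G$ with unit $e$. The inner product is extended
bilinearly to $\C^N$. We fix a positive subsystem $R_+$ and a $G$-invariant
function $k:R\to[0,\infty)$, and put
\[
 \gamma=\sum_{\alpha\in R_+}k(\alpha),\qquad
 w_k(x)=\prod_{\alpha\in R_+}|\ip{\alpha}{x}|^{2k(\alpha)}.
\]
The weight $w_k$ is $G$-invariant and homogeneous. The Dunkl operators are
\[
 T_\xi f(x)=\partial_\xi f(x)+\sum_{\alpha\in R_+}k(\alpha)\ip{\alpha}{\xi}
 \frac{f(x)-f(\sigma_\alpha x)}{\ip{\alpha}{x}},\qquad \xi\in\R^N.
\]
We need only the following basic facts about the Dunkl kernel $E_k$; see
\cite{D2,dJ,O}. It is holomorphic on $\C^N\times\C^N$, and
\begin{gather}
 T_\xi E_k(\,\cdot\,,y)=\ip{\xi}{y}E_k(\,\cdot\,,y),\qquad E_k(0,y)=1,
 \label{eigen}\\
 E_k(x,y)=E_k(y,x)=E_k(gx,gy),\qquad E_k(\lambda x,y)=E_k(x,\lambda y)
 \label{symm}
\end{gather}
for $x,y\in\C^N$, $g\in G$ and $\lambda\in\C$. With
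$d(x)=\min_{\alpha\in R_+}\ip{\alpha}{x}$, the positive Weyl chamber and its
inner cones are
\[
 C=\{x\in\R^N: d(x)>0\},\qquad
 C_\delta=\{x\in\R^N: d(x)>\delta|x|\}\quad(\delta>0).
\]
The main result of \cite{RdJ} reads as follows.

\begin{theorem}[R\"osler, de Jeu]\label{T:main}
There are constants $v_g\in\C$, $g\in G$, depending only on $R_+$ and $k$ and
not all zero, such that
\[
 \lim_{|x|\to\infty,\;x\in C_\delta}
 \sqrt{w_k(x)w_k(y)}\;e^{-i\ip{x}{gy}}E_k(ix,gy)=v_g
\]
whenever $y\in C$, $g\in G$ and $\delta>0$.
\end{theorem}

The proof in \cite{RdJ} starts from a first order system, going back to
\cite{dJ}, for the vector $F$ formed by the functions under the limit. The
system is restricted to a class of admissible curves. Estimates for the sine
and cosine integrals show that a Levinson-type theorem of Wintner
\cite{W}, \cite[Theorem 1.11.1]{E} applies on each such curve. Two
constructions of interpolating curves then show that the limit does not depend
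on the curve and is uniform in $C_\delta$. Recently, Langen \cite{L} and
Chang, Li, Wen and Wu \cite{CLWW} have obtained upper bounds for $E_k$ which
hold up to the walls. They work along rays and use the substitution $I+Q$ of
asymptotic integration (cf.\ \cite{HL,E}), where $Q$ is an improper integral
of the coefficient matrix.

We take two things from \cite{RdJ}, and reprove both: the first order system,
and the symmetry argument which removes the dependence on $y$. Everything
between these two steps is replaced by one inequality (Proposition
\ref{P:segment}). For $x,x'\in C_\delta$ outside a ball of large radius $r$,
it gives
\[
 \|F(x')-F(x)\|\leq\frac{\mathrm{const}}{r}\,\|F(x)\|.
\]
This shows at once that $F$ is bounded, that it converges in the whole cone,
and that its limit is not zero. The inequality comes from an integration by
parts, which is also the classical device behind Wintner's theorem and the
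substitution $I+Q$. The simplification lies in performing it on the straight
segment between two \emph{arbitrary} points. All integrals are then taken over
a compact interval, and there are no limits along different curves to be
compared.

The same inequality gives a rate of convergence, and allows the condition
$x\in C_\delta$ to be relaxed to $d(x)\to\infty$.

\begin{corollary}\label{C:rate}
There is a constant $A>0$, depending only on $R_+$ and $k$, such that
\[
 \Bigl|\sqrt{w_k(x)w_k(y)}\;e^{-i\ip{x}{gy}}E_k(ix,gy)-v_g\Bigr|
 \leq\frac{A}{d(x)d(y)}
\]
for all $g\in G$ and all $x,y\in C$ with $d(x)d(y)\geq A$.
\end{corollary}

The values of $v_g$ for $g\neq e$ were left open in \cite[Remark 1]{RdJ}. They
are found by running the argument along a complex segment. Put
\[
 \ell_k(g)=\sum_{\alpha\in R_+,\;g\alpha\notin R_+}k(\alpha).
\]

\begin{theorem}\label{T:phase}
For all $g\in G$ one has $v_g=e^{i\pi\ell_k(g)}\,v_e$.
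\end{theorem}

\begin{remark}
It is shown in \cite[Section 1]{RdJ} that $v_e=i^{-\gamma}c_k/c_0$, where
$c_k=\int_{\R^N}e^{-|x|^2/2}w_k(x)\,dx$. Together with this formula, which we
do not use below, Theorem \ref{T:phase} determines all the constants. We have
not found Theorem \ref{T:phase} in the literature. Its form is the one familiar
from scattering in the Calogero model, where each exchange of two particles
contributes a constant phase. For the symmetrized kernel in the case of Cartan
motion groups, asymptotic expansions go back to Barlet and Clerc \cite{BC}.
\end{remark}

Section 2 illustrates the method in rank one and is not needed later. Section
3 contains the estimate along segments, and Section 4 the proofs of the
results above. The complete proof of Theorem \ref{T:main} consists of Section
3 and the first proof in Section 4.

\section{Example: The rank-one case}

Let $N=1$, $R_+=\{\sqrt2\}$ and $G=\{e,\sigma\}$, so that
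$w_k(x)=2^k|x|^{2k}$. Here $E_k(x,y)=e^{xy}\,{}_1F_1(k,2k+1,-2xy)$; see
\cite[Section 2]{RdJ}. The two functions in Theorem \ref{T:main} depend only
on $s=xy>0$:
\[
 F_e(s)=(2s)^k\,{}_1F_1(k,2k+1,-2is),\qquad F_\sigma(s)=\overline{F_e(s)}.
\]
They satisfy
\[
 F_e'=\frac ks\,e^{-2is}F_\sigma,\qquad F_\sigma'=\frac ks\,e^{2is}F_e.
\]
The coefficient $k/s$ is not integrable at infinity. But it comes with an
oscillating factor, and therefore
\[
 \frac{d}{ds}\Bigl(F_e-\frac{ik}{2s}\,e^{-2is}F_\sigma\Bigr)
 =\frac{ik}{2s^2}\bigl(e^{-2is}F_\sigma-kF_e\bigr).
\]
The gain of one power of $s$ is the reason for convergence, here and in higher
rank. The asymptotics of Kummer's function \cite[(13.5.1)]{AS} give
\[
 v_e=e^{-i\pi k/2}\,\frac{\Gamma(2k+1)}{\Gamma(k+1)},\qquad
 v_\sigma=e^{i\pi k/2}\,\frac{\Gamma(2k+1)}{\Gamma(k+1)},
\]
in agreement with Theorem \ref{T:phase}.

\section{Variation of $E_k$ along segments in a Weyl chamber}

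In the notation of \cite{RdJ}, let
\[
 \phi(x,y)=\sqrt{w_k(x)w_k(y)}\;e^{-i\ip{x}{y}}E_k(ix,y),\qquad
 F_g(x,y)=\phi(x,gy)
\]
for $x,y\in\R^N$. We regard $F=(F_g)_{g\in G}$ as a function with values in
$\C^{|G|}$, equipped with the maximum norm $\|\cdot\|$. When $y$ is fixed, we
write $F(x)$ for $F(x,y)$. The following system is that of
\cite[Lemma 1]{RdJ}.

\begin{lemma}\label{L:system}
For $x,y\in C$ and $\xi\in\R^N$,
\begin{equation}\label{system}
 \partial_\xi F_g(x)=\sum_{\alpha\in R_+}k(\alpha)
 \frac{\ip{\alpha}{\xi}}{\ip{\alpha}{x}}\,
 e^{-i\ip{\alpha}{x}\ip{\alpha}{gy}}\,F_{\sigma_\alpha g}(x).
\end{equation}
In particular,
$\|\partial_\xi F(x)\|\leq\sqrt2\,\gamma\,|\xi|\,\|F(x)\|/d(x)$.
\end{lemma}

\begin{proof}
By \eqref{symm}, the eigenvalue equation \eqref{eigen} can be written as
\begin{equation}\label{eigen2}
 \Bigl(\partial_\xi-\ip{\xi}{\eta}
 +\sum_{\alpha\in R_+}k(\alpha)\frac{\ip{\alpha}{\xi}}{\ip{\alpha}{x}}\Bigr)
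 E_k(x,\eta)
 =\sum_{\alpha\in R_+}k(\alpha)\frac{\ip{\alpha}{\xi}}{\ip{\alpha}{x}}\,
 E_k(x,\sigma_\alpha\eta).
\end{equation}
Take $\eta=igy$ and multiply by $\sqrt{w_k(x)w_k(y)}\,e^{-i\ip{x}{gy}}$. By
the product rule, the left side becomes $\partial_\xi F_g(x)$. The right side
becomes that of \eqref{system}, because
$\ip{x}{\sigma_\alpha gy-gy}=-\ip{\alpha}{x}\ip{\alpha}{gy}$.
\end{proof}

\begin{proposition}\label{P:segment}
Let $x,x',y\in C$, and put $c=2\gamma(\gamma+1)$ and
\[
 \varepsilon=\frac{c}{d(y)}
 \Bigl(\frac1{d(x)}+\frac1{d(x')}+\frac{|x'-x|}{d(x)d(x')}\Bigr).
\]
If $\varepsilon\leq\frac12$, then
$\|F(x')-F(x)\|\leq2\varepsilon\,\|F(x)\|$.
\end{proposition}

\begin{proof}
Let $\xi=x'-x$ and $x_t=x+t\xi$ for $0\leq t\leq1$, and let
$M=\max_t\|F(x_t)\|$. The affine function $m(t)=(1-t)d(x)+t\,d(x')$ satisfies
\[
 d(x_t)\geq m(t)>0,\qquad
 \int_0^1\frac{dt}{m(t)^2}=\frac1{d(x)d(x')}.
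\]
Fix $g\in G$ and $\alpha\in R_+$, and put
\[
 a(t)=\ip{\alpha}{x_t},\qquad b=\ip{\alpha}{gy},\qquad
 f(t)=F_{\sigma_\alpha g}(x_t)/a(t).
\]
Then $|b|\geq d(y)$, since $g^{-1}\alpha$ is a root. From $a\geq m$,
$|a'|\leq\sqrt2\,|\xi|$ and Lemma \ref{L:system} we get
\[
 |f|\leq M/m,\qquad |f'|\leq\sqrt2\,(\gamma+1)\,|\xi|\,M/m^2.
\]
By \eqref{system}, the root $\alpha$ contributes $k(\alpha)\,a'e^{-iab}f$ to
$\frac{d}{dt}F_g(x_t)$. As $a'e^{-iab}=\frac ib\,(e^{-iab})'$, integration by
parts gives, for $0\leq s\leq1$,
\begin{align*}
 \Bigl|\int_0^s a'e^{-iab}f\,dt\Bigr|
 &\leq\frac1{|b|}\Bigl(|f(0)|+|f(s)|+\int_0^1|f'|\,dt\Bigr)\\
 &\leq\frac{M}{d(y)}\Bigl(\frac2{d(x)}+\frac2{d(x')}
 +\frac{\sqrt2\,(\gamma+1)\,|\xi|}{d(x)d(x')}\Bigr).
\end{align*}
Multiplying by $k(\alpha)$ and summing over $\alpha$, we obtain
\[
 \|F(x_s)-F(x)\|\leq\varepsilon M\qquad(0\leq s\leq1).
\]
At a point $s$ where $\|F(x_s)\|=M$, this gives $M\leq\|F(x)\|+M/2$, that is,
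$M\leq2\|F(x)\|$. Now take $s=1$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{T:main}]
Fix $y\in C$ and $\delta>0$ with $C_\delta\neq\emptyset$. Let
$x,x'\in C_\delta$ with $|x|,|x'|\geq r$. Since $|x'-x|\leq|x|+|x'|$, the
number $\varepsilon$ of Proposition \ref{P:segment} is at most $K/r$, where
$K=2c\,(\delta^{-1}+\delta^{-2})/d(y)$. Hence for $r>4K$,
\begin{equation}\label{cauchy}
 \|F(x')-F(x)\|\leq\frac{2K}{r}\,\|F(x)\|
 \qquad(x,x'\in C_\delta,\ \ |x|,|x'|\geq r).
\end{equation}
The function $x\mapsto E_k(ix,y)$ is real-analytic and equals $1$ at the
origin, so it does not vanish identically on any non-empty open set. We may
thus choose $x_0\in C_\delta$ with $|x_0|>4K$ and $F(x_0)\neq0$. Applied to
the pair $x_0,x$ with $r=|x_0|$, inequality \eqref{cauchy} yields
\[
 \tfrac12\|F(x_0)\|\leq\|F(x)\|\leq\tfrac32\|F(x_0)\|
 \qquad(x\in C_\delta,\ \ |x|\geq|x_0|).
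\]
With the upper bound, \eqref{cauchy} becomes Cauchy's criterion. So $F(x)$ has
a limit $v(y)$ as $|x|\to\infty$ in $C_\delta$, and $v(y)\neq0$ by the lower
bound. The cones $C_\delta$ are nested, so $v(y)$ does not depend on $\delta$.

Finally, \eqref{symm} gives $F_g(tx,y)=F_{g^{-1}}(ty,x)$ for $x,y\in C$ and
$t>0$. Every ray in $C$ lies in some $C_\delta$, so letting $t\to\infty$ we
find $v_g(y)=v_{g^{-1}}(x)$. The right side does not involve $y$. Thus $v(y)$
is a constant vector $v=(v_g)_{g\in G}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:rate}]
Fix $\rho\in C$ with $d(\rho)=1$. Let $x,y\in C$ be such that
\[
 \varepsilon_0:=\frac{c\,(2+|\rho|)}{d(x)d(y)}\leq\frac14.
\]
For $x'=x+t\rho$ with $t>0$ we have $d(x')\geq d(x)+t$, so Proposition
\ref{P:segment} applies with $\varepsilon\leq\varepsilon_0$. If
$\delta<1/|\rho|$, then $x'\in C_\delta$ for large $t$. Letting $t\to\infty$
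and using Theorem \ref{T:main}, we obtain
\[
 \|v-F(x)\|\leq2\varepsilon_0\|F(x)\|
 \leq2\varepsilon_0\|v\|+\tfrac12\|v-F(x)\|.
\]
Hence $\|v-F(x)\|\leq4\varepsilon_0\|v\|$, which implies the assertion.
\end{proof}

For Theorem \ref{T:phase} we join imaginary points over different chambers to
one and the same real point.

\begin{proof}[Proof of Theorem \ref{T:phase}]
Fix $y\in C$ and $h\in G$. For $r\geq1$ and $0\leq t\leq1$ let
\[
 z(t)=r\bigl((1-t)\,ih^{-1}y+ty\bigr),\qquad a_\alpha(t)=\ip{\alpha}{z(t)}
 \quad(\alpha\in R_+).
\]
All $O$-terms below are uniform in $r$ and $t$. We have
$\operatorname{Re}a_\alpha\geq0$ and $|a_\alpha|\geq r\,d(y)/\sqrt2$, and
therefore $a_\alpha'/a_\alpha=O(1)$. Using principal values of the powers,
define
\[
 u_g(t)=\sqrt{w_k(y)}\,\prod_{\alpha\in R_+}a_\alpha(t)^{k(\alpha)}\cdot
 e^{-\ip{z(t)}{y}}E_k(z(t),gy),\qquad g\in G.
\]
By analytic continuation, \eqref{eigen2} holds for complex $\xi$ and for
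complex $x$ off the hyperplanes $\ip{\alpha}{x}=0$. It gives
\begin{equation}\label{complex}
 u_g'=\ip{z'}{gy-y}\,u_g
 +\sum_{\alpha\in R_+}k(\alpha)\frac{a_\alpha'}{a_\alpha}\,u_{\sigma_\alpha g}.
\end{equation}
Here $\operatorname{Re}\ip{z'}{gy-y}=r(\ip{y}{gy}-|y|^2)\leq0$ by the
Cauchy--Schwarz inequality. So $U=\sum_g|u_g|^2$ satisfies $U'\leq BU$ with a
constant $B$ independent of $r$. Moreover, $|u_g(0)|=|F_{hg}(ry,y)|=O(1)$ by
Theorem \ref{T:main}. It follows that $u_g=O(1)$ for all $g$.

For $g=e$ and $g=\sigma_\alpha$, equation \eqref{complex} now reads
\[
 u_e'=\sum_{\alpha\in R_+}k(\alpha)\frac{a_\alpha'}{a_\alpha}\,u_{\sigma_\alpha},
 \qquad
 u_{\sigma_\alpha}'=-a_\alpha'\ip{\alpha}{y}\,u_{\sigma_\alpha}+O(1).
\]
Consequently,
\[
 \frac{d}{dt}\Bigl(u_e+\sum_{\alpha\in R_+}
 \frac{k(\alpha)\,u_{\sigma_\alpha}}{a_\alpha\ip{\alpha}{y}}\Bigr)=O(1/r).
\]
The sum in parentheses is itself $O(1/r)$, so $u_e(1)-u_e(0)=O(1/r)$. Since
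$a_\alpha(0)=ir\ip{h\alpha}{y}$ has argument $\pi/2$ if $h\alpha\in R_+$ and
$-\pi/2$ otherwise,
\[
 u_e(0)=e^{i\pi(\gamma/2-\ell_k(h))}F_h(ry,y)\;\longrightarrow\;
 e^{i\pi(\gamma/2-\ell_k(h))}\,v_h\qquad(r\to\infty).
\]
Thus $u_e(1)$ has the same limit. But $u_e(1)$ does not depend on $h$, because
$z(1)=ry$. Hence $e^{-i\pi\ell_k(h)}v_h=v_e$.
\end{proof}

\end{document}
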